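# Smooth Converse Lyapunov-Krasovskii Theorems for Neutral Functional Differential Equations in Hale's Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a nonlinear neutral system in Hale's form, with discrete and distributed time-delays and with disturbances, is uniformly globally asymptotically stable if and only if it admits an infinitely Fréchet differentiable Lyapunov-Krasovskii functional. The functional obeys a chain rule along solutions and decays exponentially. The difference operator is linear and strongly stable, and the right-hand side need not be differentiable. For an arbitrary right-hand side which is Lipschitz on bounded sets, we obtain a coercive, Gâteaux differentiable functional, and we show that Fréchet differentiability can fail. An input-to-state stabilizing feedback is derived as an application.

## I. Introduction

In (Pepe & Karafyllis, 2013), the uniform global asymptotic stability of neutral systems in Hale's form is characterized by a locally Lipschitz functional whose upper Dini-type derivative is negative. Further converse results for neutral systems, including characterizations of input-to-state stability, are given in (Karafyllis & Pepe, 2016), (Pepe, Karafyllis & Jiang, 2017) and (Efimov & Fridman, 2020). Coercive functionals which are Lipschitz on bounded sets are available for abstract systems (see Karafyllis & Jiang, 2011, Bachmann & Mironchenko, 2026). None of these results provides a differentiable functional.

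For ordinary differential equations, a Lipschitz right-hand side already yields a $C^\infty$ Lyapunov function, also in the presence of disturbances (see Kurzweil, 1956, Massera, 1956, Lin, Sontag & Wang, 1996, Teel & Praly, 2000). The mollification used there does not carry over to general normed spaces (see Chen, Mironchenko & Wirth, 2026). In feedback design for delay systems, the existence of an invariantly differentiable functional (Kim, 1999) is therefore taken as a hypothesis (see Pepe & Ito, 2012, Pepe, 2012). The closest converse result known to us is in (Talebi, Ataei & Pepe, 2023). It provides an invariantly differentiable functional for globally exponentially stable retarded systems with discrete delay.

In this paper we obtain a $C^\infty$ functional for asymptotically stable neutral systems with discrete and distributed delays and with disturbances. To our knowledge this is new for retarded systems too. A structural hypothesis on the right-hand side is needed, and we prove that it cannot be removed. Without it, that is, under exactly the hypotheses of (Pepe & Karafyllis, 2013), we obtain a Gâteaux differentiable functional. The proofs are in the Appendix.

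**Notations.** The symbol $|\cdot|$ denotes the Euclidean norm or the induced matrix norm. For $\Delta>0$, $\mathcal Q$ is the Banach space of bounded Borel functions $[-\Delta,0]\to R^n$ with the supremum norm $\|\cdot\|$. Its subspace of continuous functions is $\mathcal C$, and $\mathcal C_H=\{\phi\in\mathcal C:\|\phi\|\le H\}$. We write $x_t(s)=x(t+s)$, $s\in[-\Delta,0]$. For a finite Borel measure $\nu$ on $[-\Delta,0]$, with total mass $\bar\nu$, we set
$$|\phi|_\nu=\int|\phi|\,d\nu,\qquad |\phi|_1=\int_{-\Delta}^0|\phi(s)|\,ds .$$
A map is of class $C_b^\infty$ if it is infinitely Fréchet differentiable and it and each of its derivatives are bounded on bounded sets. The class $\mathcal B_\nu$ consists of the $C^\infty$ maps $\mathcal Q\to R^n$ which are Lipschitz for $|\cdot|_\nu$ and which are bounded on all of $\mathcal Q$, as is each of their derivatives. The classes $\mathcal K$, $\mathcal K_\infty$, $\mathcal{KL}$ are the usual ones.

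**Acronyms.** NFDE means neutral functional differential equation. GAS, RGAS and GES mean globally asymptotically, robustly globally asymptotically, and globally exponentially stable. ISS means input-to-state stable.

## II. NFDEs and Differentiable Lyapunov-Krasovskii Functionals for the 0-RGAS Property

We study the NFDE
$$\frac{d}{dt}\mathcal Dx_t=f(x_t,d(t)),\quad x_0\in\mathcal C,\qquad \mathcal D\phi=\phi(0)-\sum_{j=1}^pA_j\phi(-\Delta_j),\tag{1}$$
where $0<\Delta_j\le\Delta$. The disturbance $d$ is piecewise constant and right-continuous, with values in a compact metric space $\Omega$. The operator $\mathcal D$ is strongly stable. Equivalently, $\sum_jA_je^{i\theta_j}$ has spectral radius less than one for all $\theta\in R^p$ (Hale & Lunel, 1993, Chapter 9, Theorem 6.1). We put
$$\|\phi\|_a=|\mathcal D\phi|+|\phi|_1 .$$
Two hypotheses on $f:\mathcal C\times\Omega\to R^n$ will be used.

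**H1)** $f(0,d)=0$. For every $H>0$, the maps $f(\cdot,d)$ have a common Lipschitz constant on $\mathcal C_H$, and $f(\phi,\cdot)$ is continuous uniformly in $\phi\in\mathcal C_H$.

**H2)** There is a finite Borel measure $\nu$ such that, for every $d\in\Omega$ and $H>0$, $f(\cdot,d)$ is a uniform limit on $\mathcal C_H$ of maps in $\mathcal B_\nu$.

When $\Omega$ is a single point, H1) is the hypothesis of (Pepe & Karafyllis, 2013). Hypothesis H2) holds for every map
$$f(\phi,d)=\Psi\Big(\phi(-r_1),\dots,\phi(-r_q),\int_{-\Delta}^0K(s,\phi(s))\,ds,\ d\Big)$$
with continuous $\Psi$ and $K$. Indeed, one can cut off and mollify $\Psi$ and $K$, and take for $\nu$ the Lebesgue measure plus unit masses at the points $-r_i$. No growth condition is involved.

**Definition 1.** The system (1) is 0-RGAS if there is $\beta\in\mathcal{KL}$ such that all solutions, for all disturbances, exist on $R^+$ and satisfy $\|x_t\|\le\beta(\|x_0\|,t)$.

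Without disturbances, this is the usual uniform 0-GAS property.

A function $x$ on $[-\Delta,t_1]$, which we call a path, is determined by $x_0$ and by $y(t)=\mathcal Dx_t$. Let $\phi_{h,d}$ be the segment at time $h$ of the path with $x_0=\phi$ and $y(t)=\mathcal D\phi+tf(\phi,d)$. The derivative of $V$ in Driver's form is
$$D^+V(\phi,d)=\limsup_{h\to0^+}\frac{V(\phi_{h,d})-V(\phi)}h .$$

**Definition 2.** A functional $V:\mathcal C\to R$ is *smooth* if it is of class $C_b^\infty$ and there are maps $\partial V:\mathcal C\to R$ and $\nabla V:\mathcal C\to R^n$ of class $C^\infty_b$ such that
$$V(x_t)-V(x_0)=\int_0^t\big(\partial V(x_s)+\nabla V(x_s)\cdot\dot y(s)\big)\,ds\tag{2}$$
for every continuous path with absolutely continuous $y$.

The maps $\partial V$ and $\nabla V$ play the role of the invariant derivative and the gradient in (Kim, 1999). For a smooth $V$, the upper limit defining $D^+V$ is a limit, and
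$$D^+V(\phi,d)=\partial V(\phi)+\nabla V(\phi)\cdot f(\phi,d).$$
Sums of smooth functionals, and their compositions with $C^\infty$ functions, are smooth. Our main result is the following.

**Theorem 1.** Let H1), H2) hold. The system (1) is 0-RGAS if and only if there exist a smooth functional $V:\mathcal C\to R^+$ and $\alpha_1,\alpha_2\in\mathcal K_\infty$ such that, for all $\phi\in\mathcal C$ and $d\in\Omega$:

- i) $\alpha_1(\|\phi\|_a)\le V(\phi)\le\alpha_2(\|\phi\|)$;
- ii) $\partial V(\phi)+\nabla V(\phi)\cdot f(\phi,d)\le-V(\phi)$.

**Theorem 2.** Let H1) hold. The system (1) is 0-RGAS if and only if there exist $V:\mathcal C\to R^+$, Lipschitz on bounded sets, and $\alpha_1,\alpha_2\in\mathcal K_\infty$ such that, for all $\phi\in\mathcal C$ and $d\in\Omega$:

- i) $\alpha_1(\|\phi\|)\le V(\phi)\le\alpha_2(\|\phi\|)$;
- ii) $D^+V(\phi,d)\le-V(\phi)$;
- iii) $V$ is Gâteaux differentiable everywhere, and $(\phi,\psi)\mapsto V'(\phi)\psi$ is continuous.

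The next theorem concerns the scalar equation
$$\dot x(t)=-x(t)+\tfrac12\|x_t\|.\tag{3}$$
Its right-hand side is globally Lipschitz, and it is 0-GES by Halanay's inequality.

**Theorem 3.** Let $V:\mathcal C\to R^+$ be continuous and nonincreasing along the solutions of (3), with $\alpha_1(|\phi(0)|)\le V(\phi)\le\alpha_2(\|\phi\|)$ for some $\alpha_1,\alpha_2\in\mathcal K_\infty$. Then every neighborhood of $0$ contains a nonzero point at which $V$ is not Fréchet differentiable.

Thus H2) cannot be dropped from Theorem 1, and "Gâteaux" cannot be replaced by "Fréchet" in Theorem 2. The proof also shows that no Fréchet differentiable functional satisfies i) of Theorem 2. Hence $\|\phi\|_a$ cannot be replaced by $\|\phi\|$ in Theorem 1.

## III. A Link between the 0-RGAS and ISS Properties

For ordinary differential equations, smooth stabilization implies input-to-state stabilization with respect to actuator errors (Sontag, 1989). Theorem 1 supplies the gradient which that argument needs. Let $B:\mathcal C\to R^{n\times m}$ be Lipschitz on bounded sets, and consider
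$$\frac{d}{dt}\mathcal Dx_t=f(x_t,d(t))+B(x_t)\big(u(t)+w(t)\big),\tag{4}$$
where $w$ is measurable and locally essentially bounded.

**Theorem 4.** Let H1), H2) hold, let (1) be 0-RGAS, and let $V$ be given by Theorem 1. The feedback $u(t)=-B(x_t)^T\nabla V(x_t)$ is Lipschitz on bounded sets and makes (4) ISS. That is, there are $\bar\beta\in\mathcal{KL}$ and $\bar\gamma\in\mathcal K$ such that all solutions exist on $R^+$ and satisfy
$$\|x_t\|\le\bar\beta(\|x_0\|,t)+\bar\gamma\big(\operatorname{ess\,sup}_{[0,t]}|w|\big).$$

## IV. Conclusions

For NFDEs with discrete and distributed delays, restricting attention to smooth Lyapunov-Krasovskii functionals entails no loss of generality. For general Lipschitz right-hand sides, Gâteaux differentiability can always be achieved, while Fréchet differentiability cannot. We have not treated nonlinear difference operators or smooth converse theorems for the ISS property. We also do not know whether, under H1) alone, one can always obtain (2) with merely continuous $\partial V$ and $\nabla V$.

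## Appendix

### A. Preliminary lemmas

Let $\Lambda$ be the locally finite set of nonnegative integer combinations of the $\Delta_j$. For $\tau\in\Lambda$, let $a_\tau$ be the sum of the products $A_{j_1}\cdots A_{j_m}$ with $\Delta_{j_1}+\dots+\Delta_{j_m}=\tau$, and $a_0=I$. For $\phi\in\mathcal Q$, let $z^\phi$ be the path with initial segment $\phi$ and $y(t)=0$ for $t>0$.

**Lemma 1.** There are $\mu\in(0,1]$ and $c\ge1+\sum_j|A_j|$ such that $\sum_\tau|a_\tau|e^{\mu\tau}\le c$ and the following hold. Every path with $x_0=\phi$ satisfies
$$x(t)=z^\phi(t)+\sum_{\tau<t}a_\tau y(t-\tau).\tag{5}$$
With $\phi$ extended by zero,
$$|z^\phi(t)|\le\sum_ic_i|\phi(t-t_i)|,\qquad \sum_ic_ie^{\mu t_i}\le c,\tag{6}$$
for some $c_i,t_i\ge0$ independent of $\phi$. In particular $|z^\phi(t)|\le c\min\{1,e^{-\mu t}\}\|\phi\|$ and $\int|z^\phi|\le c|\phi|_1$.

*Proof.* By compactness, $|(\sum_jA_je^{i\theta_j})^m|\le C\varrho^m$ with $\varrho<1$, uniformly in $\theta$. This trigonometric polynomial has at most $(m+1)^p$ coefficients, and they obey the same bound. Each contributes to one $a_\tau$ with $\tau\le m\Delta$. Hence $\sum|a_\tau|e^{\mu\tau}<\infty$ if $\varrho e^{\mu\Delta}<1$.

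Iterating the difference equation gives (5). It also gives, for $t>0$,
$$z^\phi(t)=\sum_{\tau,j}a_\tau A_j\,\phi(t-\tau-\Delta_j)\,1_{\tau<t\le\tau+\Delta_j},$$
which implies (6) for large $c$. ∎

Let $S(t)\phi$ be the segment at time $t$ of the path with $x_0=\phi$ and $y\equiv\mathcal D\phi$. Then $S$ is a linear semigroup on $\mathcal Q$, strongly continuous on $\mathcal C$, and $\|S(t)\phi\|\le2c^2\|\phi\|$. By (5) and (6),
$$\|S(t)\phi\|_a+\int_0^1|S(s)\phi|_\nu\,ds\le C\|\phi\|_a .\tag{7}$$
Let $\delta_0=\min_j\Delta_j$. For $v\in R^n$, let $\phi^v=\phi+v1_{\{0\}}$; this is the vertical perturbation of (Dupire, 2019). For $0\le h<\delta_0$ and any path,
$$x_h=S(h)x_0+\big(y(h+\cdot)-y(0)\big)1_{[-h,0]},\qquad S(h)\phi^v=S(h)\phi+v1_{[-h,0]}.\tag{8}$$

**Lemma 2.** Let $V:\mathcal Q\to R$ be of class $C^\infty_b$ and Lipschitz for $\|\cdot\|_a$ on $\|\cdot\|$-bounded sets. Suppose that
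$$\partial V(\phi)=\lim_{h\to0^+}\frac{V(S(h)\phi)-V(\phi)}h$$
exists on $\mathcal C$ and is of class $C_b^\infty$. Then $V$ is smooth on $\mathcal C$, and $\nabla V(\phi)$ is the gradient of $v\mapsto V(\phi^v)$ at $0$.

*Proof.* Let $y$ be $C^1$. By (8), $\|x_{t+h}-(S(h)x_t)^{y(t+h)-y(t)}\|_a=O(h^2)$. By Taylor's formula in $v$, the function $V(x_t)$ has right derivative $\partial V(x_t)+\nabla V(x_t)\cdot\dot y(t)$. This is continuous in $t$, so (2) holds. For absolutely continuous $y$, approximate $\dot y$ in $L^1$ and use (5). ∎

From now on, we add to $\nu$ the Lebesgue measure and unit masses at $0$, $-\Delta$ and the points $-\Delta_j$. This preserves H2) and gives $\|\phi\|_a\le C|\phi|_\nu$.

We shall integrate, over a parameter, functionals whose derivatives are bounded uniformly in that parameter. By Taylor's formula, such integrals can be differentiated under the integral sign. Measurability holds because $t\mapsto S(t)\phi$ is Borel with values in $L^1(\nu)$.

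A smooth functional cannot control the supremum norm. The next lemma provides a substitute which controls high, narrow peaks.

**Lemma 3.** Let $Y>0$ and $R\ge cY+1$. Let $\rho$ be $C^\infty$, convex, nondecreasing and zero on $(-\infty,R]$. Put $\bar a(t)=\sum_{\tau<t}|a_\tau|$ and
$$E(\phi)=\int\nu(ds)\int_s^\infty e^{\mu t}\rho\big(|z^\phi(t)|+Y\bar a(t)\big)\,dt .$$
Then $E$ is smooth, $\nabla E=0$, and
$$e^{-\mu\Delta}\int_{-\Delta}^0\rho(|\phi|)\,ds\le E(\phi)\le\bar\nu\int_{-\Delta}^0\rho(c|\phi|+cY)\,ds,\tag{9}$$
$$\partial E(\phi)\le-\mu E(\phi)-e^{-\mu\Delta}\int\rho(|\phi|)\,d\nu\qquad\text{if }|\mathcal D\phi|\le Y.\tag{10}$$

*Proof.* The integrand vanishes where $|z^\phi(t)|\le1$. For $\phi$ in a bounded set, it therefore vanishes for all large $t$. So $E$ is of class $C_b^\infty$ on $\mathcal Q$ and, by Lemma 1, Lipschitz for $|\cdot|_1$ on bounded sets. In particular it does not depend on $\phi(0)$.

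The lower bound in (9) comes from the mass of $\nu$ at $-\Delta$. The upper bound follows from (6) and the convexity of $\rho(\cdot+cY)$, which vanishes at $0$.

Let $\phi\in\mathcal C$, and let $x$ be the path with $x_t=S(t)\phi$. Let $\hat z$ be the path which equals $x$ up to time $h$ and has $y=0$ afterwards. Then
$$e^{\mu h}E(S(h)\phi)=\int\nu(ds)\Big[\int_s^\infty e^{\mu t}\rho\big(|\hat z(t)|+Y\bar a(t-h)\big)dt-\int_s^{s+h}e^{\mu t}\rho(|x(t)|)\,dt\Big].$$
By (5), $\hat z(t)=z^\phi(t)+\sum_\tau a_\tau\mathcal D\phi\,1_{\tau<t\le\tau+h}$. Also, $\bar a(t-h)=\bar a(t)-\sum_\tau|a_\tau|1_{\tau<t\le\tau+h}$. Only finitely many intervals $(\tau,\tau+h]$ matter, and they are disjoint for small $h$. Hence
$$\partial E(\phi)=-\mu E(\phi)-\int e^{\mu s}\rho(|\phi(s)|)\,\nu(ds)+\bar\nu\sum_\tau e^{\mu\tau}J_\tau,$$
$$J_\tau=\rho\big(|z^\phi(\tau+)+a_\tau\mathcal D\phi|+Y\bar a(\tau)\big)-\rho\big(|z^\phi(\tau+)|+Y|a_\tau|+Y\bar a(\tau)\big).$$
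The right limits $z^\phi(\tau+)$ are bounded linear functions of $\phi\in\mathcal C$, and the sum is finite on bounded sets. So $\partial E$ is of class $C_b^\infty$, and Lemma 2 applies. If $|\mathcal D\phi|\le Y$, then every $J_\tau\le0$, which gives (10). ∎

### B. The construction at one level

For $\Gamma\in\mathcal K_\infty$ and $\delta>0$, let
$$\mathcal O(\Gamma,\delta)=\Big\{\phi\in\mathcal C:\ |\mathcal D\phi|+\int_{-\Delta}^0\Gamma(|\phi(s)|)\,ds<\delta\Big\}.$$
A finite intersection of such sets contains another one.

**Proposition 1.** Let H1), H2) hold and let (1) be 0-RGAS. For every integer $k\ge1$ and every set $\mathcal O(\Gamma,\delta)$, there is a smooth $P:\mathcal C\to R^+$ with $P(0)=0$ such that:

- i) for $\|\phi\|<k$, the maps $P$, $\partial P$, $\nabla P$ and their derivatives up to order $k$ have norm at most $2^{-k}$;
- ii) $D^+P\le0$ everywhere, and $D^+P\le-\mu P$ where $P<k$;
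- iii) $\{P<k\}$ is bounded for $\|\cdot\|_a$;
- iv) $\{P<\kappa\}\subset\mathcal O(\Gamma,\delta)$ for some $\kappa>0$, and $\{P<1\}$ contains some $\mathcal O(\Gamma',\delta')$.

*Proof.* We replace the system by an Euler scheme with finitely many smooth branches and build a Lyapunov functional for the scheme. We then interpolate this functional in time.

**Step 1: constants.** Choose $r_0\in(0,1]$ with $2r_0+\Delta\Gamma(2r_0)<\delta/2$. Put $\varepsilon_0=r_0/(2c)$ and $k_1=2c^2k$. Choose $T_0>0$ with $\beta(k_1,T_0)\le\varepsilon_0$, and set
$$b=e^{T_0}(1+\Delta)+3,\qquad Y=c(\beta(k_1,0)+1)+1,\qquad R=c(k_1+Y)+1,$$
$$R_1=c(R+1),\qquad H=\beta(R_1,0)+2 .$$
Choose $T>0$ with $\beta(R_1,T)\le\varepsilon_0$, and $\varepsilon\in(0,1/6)$ with $6\varepsilon(2+\Gamma(R+1))<\delta/2$. Let $L$ be the Lipschitz constant of $f$ on $\mathcal C_H$. Choose $\sigma>0$ with
$$c\sigma(4T+9)e^{cL(T+2)}\le\varepsilon_0/2 .\tag{11}$$

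Let $\theta_1,\theta_2:R^n\to[0,1]$ be $C^\infty$. We require $\theta_1(v)=0$ for $|v|\le r_0$ and $\theta_1(v)=1$ for $|v|\ge2r_0$. We require $\theta_2(v)=0$ for $|v|\le Y-1$ and $\theta_2(v)=1$ for $|v|\ge Y$. Define on $\mathcal Q$
$$G(\phi)=\theta_1(\mathcal D\phi)+\int_{-\Delta}^0\theta_1(\phi(s))\,ds+(b+1)\theta_2(\mathcal D\phi).$$
This functional has bounded derivatives, is Lipschitz for $\|\cdot\|_a$, and vanishes on $\mathcal C_{2\varepsilon_0}$.

**Step 2: smooth right-hand sides.** By H1) and H2), there are $d_\ell\in\Omega$ and $g_\ell\in\mathcal B_\nu$, $\ell=1,\dots,N_0$, with two properties on $\mathcal C_H$. First, $|g_\ell-f(\cdot,d_\ell)|\le\sigma/4$. Second, every $f(\cdot,d)$ is within $\sigma/4$ of some $f(\cdot,d_\ell)$.

We claim that there is a nondecreasing function $\gamma$, zero on $[0,H]$, such that for every $d$ some $\ell$ satisfies
$$|f(\phi,d)-g_\ell(\phi)|\le\sigma+\int\gamma(|\phi|)\,d\nu\qquad\text{for all }\phi\in\mathcal C.\tag{12}$$
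Let $\phi^{[s]}$ be the pointwise projection of $\phi$ onto the ball of radius $s$. Approximating $f$ on $\mathcal C_{H+j+1}$ in the same way, we find constants $L_j'$, independent of $d$, with
$$|f(\phi^{[H+j+1]},d)-f(\phi^{[H+j]},d)|\le2^{-j-2}\sigma+L'_j\,\nu\{|\phi|>H+j\}.$$
Sum over $j\ge0$ and use $|g_\ell(\phi)-g_\ell(\phi^{[H]})|\le C\int(|\phi|-H)_+\,d\nu$. This gives (12).

Let $M=3\sigma+\max_\ell\sup|g_\ell|$, and let $\Sigma$ be a finite $\sigma/(2M)$-net of the unit sphere of $R^n$. For $\omega\in\Sigma$, put
$$g_\omega=\sum_\ell\lambda^\omega_\ell g_\ell+3\sigma\omega,$$
where the weights $\lambda_\ell^\omega(\phi)$ sum to one and are proportional to $\exp\big(\sigma^{-1}\log(N_0+1)\,\omega\cdot g_\ell(\phi)\big)$. Then $g_\omega\in\mathcal B_\nu$ and $|g_\omega|\le M$. Since the entropy of the weights is at most $\log N_0$, we have $\omega\cdot g_\omega\ge\max_\ell\omega\cdot g_\ell+2\sigma$. Consequently, for every $q\in R^n$ there is $\omega\in\Sigma$ with
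$$q\cdot g_\omega(\phi)\ge F(q,\phi):=\max_\ell q\cdot g_\ell(\phi)+\sigma|q|\qquad\text{for all }\phi\in\mathcal Q.\tag{13}$$
Let $L_g$ be a common $|\cdot|_\nu$-Lipschitz constant of the $g_\omega$.

**Step 3: the Euler scheme.** Let $0<\eta<\min\{1,\delta_0\}$ and $N=\lceil T/\eta\rceil$. The step $\eta$ will be fixed at the end of Step 6. Until then, the constants in $O(\cdot)$ are independent of $\eta$ and of the state. Put
$$w_\omega(\phi)=\frac1\eta\int_0^\eta g_\omega(S(t)\phi)\,dt .$$
Let $\Phi_\omega\phi$ be the segment at time $\eta$ of the path with $x_0=\phi$ and $y(t)=\mathcal D\phi+tw_\omega(\phi)$. The map $\Phi_\omega$ is $C^\infty$ on $\mathcal Q$, with bounded derivatives of all positive orders. For a word $\mathbf w=(\omega_1,\dots,\omega_m)$ of length $|\mathbf w|=m\le N+1$, let $\Phi_{\mathbf w}=\Phi_{\omega_m}\circ\dots\circ\Phi_{\omega_1}$.

*(a) The functionals $e^{|\mathbf w|\eta}G\circ\Phi_{\mathbf w}$ have a common $\|\cdot\|_a$-Lipschitz constant $L_0$, independent of $\eta$.*

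Let $\phi_m,\psi_m$ be the iterates of $\phi,\psi$ under the same word. Put $z=z^{\phi-\psi}$ and $e_m=\max_{i\le m}|\mathcal D(\phi_i-\psi_i)|$. The functions $y$ are piecewise linear, so (5) gives
$$|S(t)(\phi_m-\psi_m)(s)|\le|z(m\eta+t+s)|+ce_m,\qquad t\ge0.$$
Therefore
$$e_{m+1}\le(1+cL_g\bar\nu\eta)e_m+L_g\int\nu(ds)\int_{m\eta}^{(m+1)\eta}|z(t+s)|\,dt .$$
It follows that $e_m\le e^{cL_g\bar\nu(T+2)}(e_0+cL_g\bar\nu|\phi-\psi|_1)$. Finally, $|\phi_m-\psi_m|_1\le c|\phi-\psi|_1+c\Delta e_m$. This proves (a).

*(b) For small $\eta$ and all $\phi\in\mathcal C_{R_1}$, $\ \|\Phi_{\mathbf w}\phi\|\le\beta(\|\phi\|,|\mathbf w|\eta)+\varepsilon_0$.*

We use the classical relaxation argument of Filippov and Ważewski. Let $x$ be the Euler path. Let $[0,t_*]\subset[0,|\mathbf w|\eta]$ be the largest interval on which $\|x_t\|\le H-1$. By (8), $\|x_{m\eta+t}-S(t)\phi_m\|\le M\eta\le1$ for $0\le t\le\eta$. Hence there are piecewise continuous convex weights $\lambda_\ell(s)$ such that, on $[0,t_*]$,
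$$\Big|y(t)-y(0)-\int_0^t\sum_\ell\lambda_\ell(s)f(x_s,d_\ell)\,ds\Big|\le(T+2)(4\sigma+LM\eta)+2M\eta .$$

Divide $[0,t_*]$ into short intervals. On each of them, let $d(\cdot)$ take the value $d_\ell$ for a time equal to the integral of $\lambda_\ell$. The functions $f(x_s,d_\ell)$ are uniformly continuous in $s$. For a fine enough division, we therefore have
$$\Big|y(t)-y(0)-\int_0^tf(x_s,d(s))\,ds\Big|\le\sigma(4T+9)+O(\eta).$$

Let $\bar x$ be the solution of (1) with this disturbance and $\bar x_0=\phi$. It remains in $\mathcal C_H$. By (5), Gronwall's inequality and (11), $\|x_t-\bar x_t\|\le\varepsilon_0$ on $[0,t_*]$ for small $\eta$. Thus $\|x_{t_*}\|<H-1$, so $t_*=|\mathbf w|\eta$, and (b) follows.

**Step 4: a discrete-time functional.** Define on $\mathcal Q$
$$U_1(\phi)=\max\Big\{\varepsilon,\ \max_{0\le|\mathbf w|\le N}e^{|\mathbf w|\eta}G(\Phi_{\mathbf w}\phi)\Big\}.$$
It is bounded independently of $\eta$, and $U_1\ge G$. By (b) and Step 1,
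$$U_1(0)=\varepsilon,\qquad U_1\le b-3\ \text{ on }\mathcal C_{k_1}.\tag{14}$$
Let $\operatorname{dist}(\phi)$ be the $\|\cdot\|_a$-distance from $\phi$ to $\mathcal C_{R_1}$. For $|\mathbf w|=N+1$, the functional $e^{|\mathbf w|\eta}G\circ\Phi_{\mathbf w}$ vanishes on $\mathcal C_{R_1}$ by (b). By (a), it is therefore at most $L_0\operatorname{dist}$. Hence, if $L_0\operatorname{dist}(\phi)\le\varepsilon$,
$$U_1(\Phi_\omega\phi)\le\max\{e^{-\eta}U_1(\phi),\varepsilon\}\le e^{-\eta}U_1(\phi)+\eta\varepsilon .$$

Replace the finite maximum defining $U_1$ by $\lambda^{-1}\log\sum\exp(\lambda\,\cdot)$, with $\lambda$ large. We obtain a functional $U_2$ of class $C_b^\infty$ on $\mathcal Q$, which is $L_0$-Lipschitz for $\|\cdot\|_a$ and satisfies $U_1\le U_2\le U_1+\eta^2$. Thus
$$U_2(\Phi_\omega\phi)\le e^{-\eta}U_2(\phi)+\eta\varepsilon+\eta^2\qquad\text{if }L_0\operatorname{dist}(\phi)\le\varepsilon.\tag{15}$$

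**Step 5: mollification in the current value.** Fix $r>0$ with $L_0r(1+L_g\bar\nu)\le\varepsilon/2$, and a $C^\infty$ probability density $\pi$ supported in $\{|v|\le r\}$. Both are independent of $\eta$. Put
$$W(\phi)=\int\pi(v)U_2(\phi^v)\,dv,\qquad\nabla W(\phi)=-\int\nabla\pi(v)\,U_2(\phi^v)\,dv .$$
Here $\nabla W(\phi)$ is the gradient of $v\mapsto W(\phi^v)$ at $0$. We have $|W-U_1|\le\varepsilon/2+\eta^2$ and $|\nabla W|\le L_0$. Both $W$ and $\nabla W$ are Lipschitz for $\|\cdot\|_a$, with constants independent of $\eta$.

Let $\phi\in\mathcal C$ satisfy $L_0\operatorname{dist}(\phi)\le\varepsilon/2$, and let $|v|\le r$. By (8), $|w_\omega(\phi^v)-w_\omega(\phi)|\le L_g\bar\nu r$ and
$$\big\|\Phi_\omega(\phi^v)-(S(\eta)\phi)^{v+\eta w_\omega(\phi)}\big\|_a\le\eta r(1+L_g\bar\nu)+M\eta^2 .$$
Apply (15) at $\phi^v$ and integrate against $\pi$. Taylor's formula then gives, with $q=\nabla W(S(\eta)\phi)$,
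$$W(S(\eta)\phi)+\eta\,q\cdot w_\omega(\phi)\le e^{-\eta}W(\phi)+\tfrac32\eta\varepsilon+O(\eta^2).$$
This holds for every $\omega$. Choosing $\omega$ as in (13), we obtain
$$W(S(\eta)\phi)+\int_0^\eta F(q,S(s)\phi)\,ds\le e^{-\eta}W(\phi)+\tfrac32\eta\varepsilon+O(\eta^2).\tag{16}$$

**Step 6: passage to continuous time.** Let
$$\tilde F(q,\phi)=\lambda^{-1}\log\sum_\ell e^{\lambda q\cdot g_\ell(\phi)}+\sigma\sqrt{|q|^2+\lambda^{-2}},$$
where $\lambda$ is now independent of $\eta$ and so large that $F\le\tilde F\le F+\varepsilon/2$. Define
$$Z_t(\phi)=W(S(t)\phi)+\int_0^t\tilde F\big(\nabla W(S(t)\phi),S(s)\phi\big)\,ds,\qquad V_*(\phi)=\frac1\eta\int_0^\eta e^tZ_t(\phi)\,dt .$$
The functional $V_*$ is of class $C_b^\infty$ on $\mathcal Q$. By (7), it is globally Lipschitz for $\|\cdot\|_a$. The semigroup property gives
$$Z_t(S(h)\phi)=Z_{t+h}(\phi)-\int_0^h\tilde F\big(\nabla W(S(t+h)\phi),S(s)\phi\big)\,ds .$$
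Hence, for $\phi\in\mathcal C$,
$$\partial V_*(\phi)=-V_*(\phi)+\frac{e^\eta Z_\eta(\phi)-W(\phi)}\eta-\frac1\eta\int_0^\eta e^t\tilde F\big(\nabla W(S(t)\phi),\phi\big)\,dt .\tag{17}$$
The right-hand side is of class $C_b^\infty$, so $V_*$ is smooth by Lemma 2.

By (8), $W(S(t)\phi^v)=W((S(t)\phi)^v)+O(\eta|v|)$ for $t\le\eta$. The integral in $Z_t$ changes by $O(\eta|v|)$ when $\phi$ is replaced by $\phi^v$. Therefore
$$\nabla V_*(\phi)=\frac1\eta\int_0^\eta e^t\,\nabla W(S(t)\phi)\,dt+O(\eta).\tag{18}$$

Suppose that $L_0\operatorname{dist}(\phi)\le\varepsilon/2$. By (16), the middle term of (17) is at most $2\varepsilon+O(\eta)$. If $|\zeta-g_\ell(\phi)|\le\sigma$ for some $\ell$, then $q\cdot\zeta\le\tilde F(q,\phi)$ for all $q$. So (17) and (18) give
$$\partial V_*(\phi)+\nabla V_*(\phi)\cdot\zeta\le-V_*(\phi)+2\varepsilon+O(\eta).$$

We also have $V_*(\phi)=\eta^{-1}\int_0^\eta W(S(t)\phi)\,dt+O(\eta)$, $\ G(S(t)\phi)\ge G(\phi)-t$, and $S(t)\mathcal C_k\subset\mathcal C_{k_1}$. Now fix $\eta$ small, and let $L_*=\sup|\nabla V_*|<\infty$. Using (12) and (14), we conclude that
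$$V_*\ge G-\varepsilon,\qquad V_*(0)\le2\varepsilon,\qquad V_*\le b-2\ \text{ on }\mathcal C_k,\tag{19}$$
$$D^+V_*(\phi,d)\le-V_*(\phi)+3\varepsilon+L_*\int\gamma(|\phi|)\,d\nu\qquad\text{if }L_0\operatorname{dist}(\phi)\le\varepsilon/2 .\tag{20}$$

**Step 7: definition of $P$.** Take $E$ from Lemma 3, with $\rho$ so large that
$$e^{-\mu\Delta}\rho(s)\ge\frac{2bL_0}{\varepsilon}s+\Gamma(s)+L_*\gamma(s),\qquad s\ge R+1 .\tag{21}$$
Let $\chi_0$ be $C^\infty$, convex and zero on $(-\infty,3\varepsilon]$, with $0\le\chi_0'\le1$ and $\chi_0(s)\ge s-4\varepsilon$. Put
$$U=\chi_0(V_*)+E .$$
Then $U(0)=0$ and $U\ge G-5\varepsilon$. Since $E$ vanishes on $\mathcal C_k$, we have $U\le b-2$ there.

Suppose that $U(\phi)\le b$. Then $G(\phi)<b+1$, so $|\mathcal D\phi|<Y$. By (9) and (21),
$$\int_{|\phi|>R+1}|\phi|\,ds\le\frac{\varepsilon}{2L_0}.\tag{22}$$
Modify $\phi^{[R+1]}$ linearly on an arbitrarily short interval ending at $0$, so that its image under $\mathcal D$ equals $\mathcal D\phi$. The new value at $0$ has norm at most $Y+(c-1)(R+1)\le R_1$. Hence $L_0\operatorname{dist}(\phi)\le\varepsilon/2$.

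By convexity, $\chi_0(s)\le\chi_0'(s)(s-3\varepsilon)$. Moreover $\gamma=0$ on $[0,R+1]$. Thus (10), (20) and (21) yield
$$D^+U\le-\mu U\qquad\text{on }\{U\le b\}.\tag{23}$$

Let $P=\chi(U)$. Here $\chi$ is $C^\infty$ and nondecreasing, equals $\lambda s$ for $s\le b-2$, is convex for $s\le b-1$, and is constant for $s\ge b$, with $\chi(b-1)\ge k$. On $\mathcal C_k$ we have $P=\lambda U$, so i) holds for small $\lambda>0$. If $P<k$, then $U<b-1$ and $\chi'(U)U\ge\chi(U)$. Hence (23) gives ii), and (22) gives iii).

If $P(\phi)<\kappa:=\lambda\varepsilon$, then $E(\phi)<\varepsilon$ and $G(\phi)<6\varepsilon<1$. Thus $|\mathcal D\phi|<2r_0$, and the set $\{|\phi|\ge2r_0\}$ has Lebesgue measure less than $6\varepsilon$. By (9) and (21),
$$|\mathcal D\phi|+\int_{-\Delta}^0\Gamma(|\phi|)\,ds\le2r_0+\Delta\Gamma(2r_0)+6\varepsilon\Gamma(R+1)+\varepsilon<\delta .$$
Finally, (9) and the Lipschitz property of $V_*$ give $U(\phi)\le C\big(|\mathcal D\phi|+\int\Gamma'(|\phi|)\,ds\big)$, with $\Gamma'(s)=s+\rho(cs+cY)$. This proves iv). ∎

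### C. Proof of Theorem 1

*Sufficiency.* By (2), $V(x_t)\le e^{-t}V(x_0)$. So $|y(t)|\le\beta_0(\|x_0\|,t)$ for some $\beta_0\in\mathcal{KL}$. Splitting the sum in (5) at $\tau=t/2$ gives
$$|x(t)|\le ce^{-\mu t}\|x_0\|+c\beta_0(\|x_0\|,t/2)+ce^{-\mu t/2}\beta_0(\|x_0\|,0).\tag{24}$$
Solutions are therefore bounded, hence global, and (1) is 0-RGAS.

*Necessity.* Apply Proposition 1 inductively for $k=1,2,\dots$, obtaining $P_k$ and $\kappa_k$. By iv), the $k$-th set $\mathcal O(\Gamma,\delta)$ can be chosen so that
$$P_k(\phi)<\kappa_k\ \Longrightarrow\ \|\phi\|_a<1/k\ \text{ and }\ P_j(\phi)<1\text{ for all }j<k.\tag{25}$$
Let $\bar V=\sum_kP_k$. By i), this series and the corresponding series of $\partial P_k$ and $\nabla P_k$ converge uniformly on bounded sets, together with all derivatives. So $\bar V$ is smooth.

The functional $\bar V$ vanishes at $0$ and is Lipschitz on bounded sets. It thus has a $\mathcal K_\infty$ upper bound in $\|\phi\|$. The function $s\mapsto\inf\{\bar V(\phi):\|\phi\|_a\ge s\}$ is positive for $s>0$ by (25), and unbounded by iii). This gives a $\mathcal K_\infty$ lower bound in $\|\phi\|_a$.

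Suppose that $\bar V(\phi)<k$. Then $D^+P_j\le-\mu P_j$ for all $j\ge k$, and there are two cases.

- If $k=1$ or $P_k(\phi)<\kappa_k$, the same inequality holds for all $j<k$, by (25). Hence $D^+\bar V\le-\mu\bar V$.
- Otherwise, $D^+\bar V\le D^+P_k\le-\mu\kappa_k$.

Fix an integer $m\ge1/\mu$. It follows that $D^+\bar V\le-\alpha(\bar V)$ for a $C^\infty$ function $\alpha$ which satisfies $0<\alpha(s)\le s$ for $s>0$ and equals $s/m$ near $0$. The function
$$\Theta(s)=\exp\int_1^s\frac{dr}{\alpha(r)}$$
is of class $\mathcal K_\infty$. It is a multiple of $s^m$ near $0$, so it is $C^\infty$. Then $V=\Theta(\bar V)$ satisfies i) and ii). ∎

### D. Proof of Theorem 2

*Sufficiency.* By (8), a solution with constant disturbance $d$ satisfies $\|x_h-(x_0)_{h,d}\|=o(h)$. So the upper right Dini derivative of $V(x_t)$ is at most $-V(x_t)$ at every $t$. We conclude by (24).

*Necessity.* We start from a standard Lipschitz functional (see Karafyllis & Jiang, 2011). By (Sontag, 1998, Proposition 7), there are $\alpha,\bar\alpha\in\mathcal K_\infty$ with $\alpha(\beta(s,t))\le\bar\alpha(s)e^{-2t}$. We may take $\alpha$ to be 1-Lipschitz. Put
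$$Q_j(\phi)=\sup_{d(\cdot),\,t\ge0}\big(e^t\alpha(\|x_t\|)-1/j\big)_+,\qquad x_0=\phi .$$
On a bounded set only a bounded range of $t$ matters. So $Q_j$ is Lipschitz on bounded sets, by (5) and Gronwall's inequality. Moreover,
$$\alpha(\|\phi\|)-1/j\le Q_j(\phi)\le\bar\alpha(\|\phi\|),\qquad Q_j(x_t)\le e^{-t}Q_j(x_0).$$
A sum $V_0$ of the $Q_j$ with small positive weights is therefore Lipschitz on bounded sets, satisfies i), and obeys $V_0(x_t)\le e^{-t}V_0(x_0)$.

We regularize $V_0$ by convolution, as in (Fabian, Whitfield & Zizler, 1983). We use a shift-invariant measure, so that the decay is preserved. Let
$$\xi(t)=\sum_{j\ge0}2^{-j}\big(X_j\cos(j\pi t/\Delta)+X_j'\sin(j\pi t/\Delta)\big).$$
The vectors $(X_j,X'_j)\in R^{2n}$ are independent, with a common $C^\infty$ radial density supported in the unit ball. Then $\xi$ and $\dot\xi$ are bounded by a constant, and the segments $\xi_h$ and $\xi_0$ have the same law. For $0<\varepsilon\le1$, put
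$$V^\varepsilon(\phi)=\mathbb E\,V_0(\phi+\varepsilon\xi_0).$$

Along a trigonometric polynomial $\psi$ with these frequencies, $V^\varepsilon$ is a finite-dimensional convolution with a smooth density. Its directional derivative thus exists, is linear in $\psi$, and is continuous in $\phi$. Such $\psi$ are dense in $\mathcal C$, and $V^\varepsilon$ is Lipschitz on bounded sets uniformly in $\varepsilon$. Hence $V^\varepsilon$ satisfies iii).

Let $\phi$ range over a bounded set. Let $\bar x$ solve (1) from $\phi+\varepsilon\xi_0$ with constant $d$. By (5) and H1), $\|\phi_{h,d}+\varepsilon\xi_h-\bar x_h\|$ is at most $C\varepsilon h+o(h)$. It is also at most $Ch$, uniformly in $\xi$. Since $V^\varepsilon(\phi_{h,d})=\mathbb E\,V_0(\phi_{h,d}+\varepsilon\xi_h)$, Fatou's lemma gives
$$D^+V^\varepsilon\le-V_0+C\varepsilon,\qquad|V^\varepsilon-V_0|\le C\varepsilon .$$

Fix a small $\epsilon\in(0,1/4)$. For each $k\in\mathbb Z$, choose $V_k=V^{\varepsilon_k}$ so that both errors are at most $\epsilon2^k$ on the bounded set $\{V_0<2^{k+2}\}$. Let $\zeta\ge0$ be $C^\infty$ and supported in $[1/2,2]$, with $\sum_k\zeta(2^{-k}s)=1$ for $s>0$. Put $\vartheta_k(s)=\int_0^s\zeta(2^{-k}r)\,dr$.

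Define $P_k=\vartheta_k(V_k)$ on $\{V_0<2^{k+2}\}$ and $P_k=\vartheta_k(\infty)$ on $\{V_0>3\cdot2^k\}$. The two definitions agree on the overlap. At a point $\phi\ne0$, $P_k$ is locally constant and equal to $\vartheta_k(V_0)$ unless $V_0/3\le2^k\le4V_0$. At most four indices satisfy this condition.

Hence $\bar V=\sum_kP_k$ is Lipschitz on bounded sets and satisfies iii) away from $0$. Since $\sum_k\vartheta_k(s)=s$,
$$|\bar V-V_0|\le16\epsilon V_0,\qquad D^+\bar V\le-(1-4\epsilon)\big(1-4\epsilon\max|\zeta'|\big)V_0 .$$
For small $\epsilon$, we get $V_0/2\le\bar V\le2V_0$ and $D^+\bar V\le-\bar V/4$. Then $V=\bar V^4$ satisfies i), ii) and iii), with $V'(0)=0$. ∎

### E. Proof of Theorem 3

We reduce the claim to the absence of Fréchet differentiable bump functions on spaces of continuous functions. The argument for that fact is classical (Leach & Whitfield, 1972, Ekeland & Lebourg, 1976), and we include it.

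Let $\mathcal E\subset\mathcal C$ be the subspace of functions vanishing on $[-\Delta,-\Delta/2]$ and at $0$. For $x_0=\phi\in\mathcal E$ we have $\|x_t\|\ge\|\phi\|$ on $[0,\Delta/2]$. Thus $x(\Delta/2)\ge c_0\|\phi\|$, with $c_0=(1-e^{-\Delta/2})/2$. Consequently $V(\phi)\ge\alpha_1(c_0\|\phi\|)$ on $\mathcal E$.

Suppose that $V$ is Fréchet differentiable for $0<\|\phi\|\le r$. Let $W=\theta(V)$, where $\theta\ge0$ is $C^\infty$, vanishes near $0$, and equals $1$ on $[\alpha_1(c_0r),\infty)$. Then $W$ is differentiable on the whole ball of radius $r$ in $\mathcal E$. It vanishes at $0$ and equals $1$ on the sphere.

Apply the variational principle of (Ekeland, 1974) to $J(\phi)=W(\phi)-\|\phi\|/(2r)$ on this ball. It gives $\phi_0$ with
$$J(\phi_0)\le J(0)=0,\qquad J(\phi)\ge J(\phi_0)-\frac{\|\phi-\phi_0\|}{4r}\quad\text{on the ball}.$$
Since $J=1/2$ on the sphere, $\phi_0$ is an interior point.

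For small $h>0$, pick two points of $(-\Delta/2,0)$ at which $\phi_0$ has the same sign and $|\phi_0|\ge\|\phi_0\|-h^2$. Take $\psi\in\mathcal E$ with $\|\psi\|=h$, equal to $h$ at one point and to $-h$ at the other. Then $\|\phi_0\pm\psi\|\ge\|\phi_0\|+h-h^2$, and so
$$W(\phi_0+\psi)+W(\phi_0-\psi)-2W(\phi_0)\ge\frac{h-2h^2}{2r}.$$
Differentiability at $\phi_0$ would make the left-hand side $o(h)$, a contradiction. ∎

### F. Proof of Theorem 4

The map $\nabla V$ is of class $C_b^\infty$, so the feedback is Lipschitz on bounded sets. By (2), almost everywhere along solutions,
$$\frac d{dt}V(x_t)\le-V(x_t)-|B^T\nabla V|^2+(B^T\nabla V)\cdot w\le-V(x_t)+\tfrac14|w|^2 .$$
With $\bar w=\operatorname{ess\,sup}_{[0,t]}|w|$, this gives
$$|y(t)|\le\alpha_1^{-1}\big(2e^{-t}\alpha_2(\|x_0\|)\big)+\alpha_1^{-1}(\bar w^2/2).$$
By (5), the estimate (24) holds with the additional term $c\,\alpha_1^{-1}(\bar w^2/2)$. Global existence and the ISS estimate follow. ∎
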